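\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\title{Persisting randomness in search trees:\\ exact rates of convergence for the boundary function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The centred and integrated boundary function of a random binary search tree is known to converge uniformly, with
probability~1, to a random limit. We determine the exact rate of this convergence, in mean and almost surely, in every
H\"older norm of order $\alpha<1$. There is a phase transition at $\alpha_*=0.03399\ldots$. Up to and including this
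value the error has order $n^{-1/4}$ and obeys a functional central limit theorem and a functional law of the iterated
logarithm. Beyond it the rate is slower, and the almost sure behaviour is given by an integral test. We also
characterize the moduli of continuity and the smoothing measures for which the strong limit theorem holds.

\medskip\noindent
\textbf{Keywords:} Branching random walk, H\"older norms, law of the iterated logarithm, search trees, silhouette.
\end{abstract}

\section{Introduction}\label{sec:intro}

Applied to independent keys with a common continuous distribution, the binary search tree (BST) algorithm produces a
Markov chain $(X_n)_{n\in\bN}$ of subtrees of $\bV=\{0,1\}^\star$. The tree $X_1$ is the root $\emptyset$, and each step
adds a uniformly chosen element of the set $\partial X_n$ of the $n+1$ external nodes. Binary expansion attaches to each
$u\in\bV$ of depth $|u|$ a half-open interval $I_u\subset[0,1)$ of length $2^{-|u|}$. The \emph{boundary function}, or
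silhouette, of $X_n$ is given by $B_n(x)=|w|$ for $x\in I_w$, $w\in\partial X_n$.

At a single point $x$ the sequence $B_n(x)$ behaves like the number of records in a sample. Its mean is the harmonic
number $H(n)$, and it forgets the early input. After integration the picture changes. Let
\[
  Y_n(x):=\int_0^x\bigl(B_n(y)-H(n)\bigr)\,dy,\qquad 0\le x\le 1 .
\]
\citet{Gr09} proved that $Y_n(1)$ converges almost surely and that $Y_n$ converges in distribution, and he studied the
paths of the limit. Using the Doob--Martin boundary of the chain, found by \citet{EGW}, he later obtained the strong
limit theorem
\begin{equation}\label{eq:Gr}
  \|Y_n-Y_\infty\|_\infty\to0\quad\text{with probability }1,
\end{equation}
where $Y_\infty$ is a random continuous function; see \citet[Theorem~10]{Gr15}. (The domain there is
$\{0,1\}^\infty$, which makes no difference.)

We find the speed of convergence in \eqref{eq:Gr}, and we do so for all the H\"older norms
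\[
  \|f\|_\alpha:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},\qquad 0\le\alpha<1,
\]
on functions with $f(0)=0$. Let $c=0.37336\ldots$ be the smaller root of $c\log(2e/c)=1$, and put
\begin{equation}\label{eq:const}
  \kappa:=1-c,\qquad \gamma:=(1-\alpha)\,c\log2,\qquad \rho:=\frac{\gamma}{\kappa},\qquad
  \alpha_*:=1-\frac1{4c\log 2}=0.03399\ldots
\end{equation}
Thus $\alpha=\alpha_*$ corresponds to $\gamma=1/4$. We show that
\[
  \E\|Y_n-Y_\infty\|_\alpha\ \asymp\
  \begin{cases} n^{-1/4}, & 0\le\alpha\le\alpha_*,\\[2pt]
                n^{-\gamma}(\log n)^{-3\rho/2}, & \alpha_*<\alpha<1,\end{cases}
\]
where $\asymp$ means that the ratio stays between two positive constants. In the first range, endpoint included, we
prove a functional central limit theorem and a functional law of the iterated logarithm (Theorems~\ref{thm:clt}
and~\ref{thm:lil}). In particular, \eqref{eq:Gr} is sharpened to
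\begin{equation}\label{eq:suplil}
  \limsup_{n\to\infty}\frac{n^{1/4}\,\|Y_n-Y_\infty\|_\infty}{\sqrt{\log\log n}}=2\sqrt M,\qquad
  M:=\lim_{n\to\infty}\sqrt n\sum_{w\in\partial X_n}4^{-|w|}\in(0,\infty),
\end{equation}
with probability~1. In the second range the error comes from the external nodes closest to the root, and its almost
sure upper envelope is given by an integral test (Theorems~\ref{thm:order} and~\ref{thm:test}).

To our knowledge no rate in \eqref{eq:Gr} has been obtained before. The closest results for search trees concern the
path length, for which the difference between the martingale and its limit satisfies a central limit theorem
\citep{Nei,GK} and a law of the iterated logarithm \citep{Sul}. \citet{IK} prove both for the Biggins martingale of a
branching random walk, and \citet{IKM} find a Gaussian and an extremal regime for that martingale as its parameter
varies. In our problem the martingale is fixed and the norm selects the regime. Brownian motion in multifractal time,
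which is the limit in Theorem~\ref{thm:clt}, describes the error in multiplicative cascades in the work of
\citet{BJM}. Strong limits for other variants of the silhouette are given by \citet{Gr14} and \citet{AAS}.

Section~\ref{sec:yule} provides the background, and Section~\ref{sec:var} contains the variance bounds on which both
ranges rest. The two ranges are treated in Sections~\ref{sec:gauss} and~\ref{sec:extr}. In Section~\ref{sec:smooth} we
determine how far the norm in \eqref{eq:Gr} can be strengthened and which measures can replace Lebesgue measure in the
definition of $Y_n$. We close with some comments.

\section{A short summary of the Yule embedding}\label{sec:yule}

We use the standard embedding of the BST chain into continuous time; see \citet{CKMR}. Write $v\le u$ if $v$ is a prefix
of $u$. Let $\ell_u$, $u\in\bV$, be independent standard exponential variables, and put
\[
  b_u:=\sum_{v<u}\ell_v,\qquad T_t:=\{u:\,b_u+\ell_u\le t\},\qquad \partial T_t:=\{u:\,b_u\le t<b_u+\ell_u\}.
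\]
We say that $u$ is born at time $b_u$. Let $(\cG_t)$ be the filtration of $(T_t)$ and let $h_t$ be the least depth of a
node in $\partial T_t$. A superscript $u$ marks a quantity computed from the subtree at $u$, with the clock started at
$b_u$. Such a quantity is independent of $\cG_{b_u}$, and also of $(\ell_v)_{|v|<|u|}$. The letter $C$ denotes finite
deterministic constants, which may depend on $\alpha$.

The jump times of $(T_t)$ are $\tau_n=\sum_{k\le n}E_k/k$, with independent standard exponential variables $E_k$. The
trees $X_n:=T_{\tau_n}$ form a BST chain that is independent of $(E_k)$. Let $G_n:=\sum_{k>n}(E_k-1)/k$. Since
$\sum_k k^{-2/3}(E_k-1)$ converges almost surely,
\begin{equation}\label{eq:clock}
  \E G_n^2\le 1/n,\qquad n^{1/3}G_n\to0\ \text{ a.s.},\qquad ne^{-\tau_n}\to\Gamma\in(0,\infty)\ \text{ a.s.}
\end{equation}

Let $F_u(x)$ be the length of $I_u\cap[0,x]$, let $\id(x)=x$, and define
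\[
  Z_t:=\sum_{u\in T_t}F_u-t\cdot\id,\qquad Z_\infty:=\sum_{u\in\bV}(1-\ell_u)F_u .
\]
Summed level by level the series converges uniformly, as by Doob's inequality the supremum norm of the $k$th level has
second moment at most $4\cdot2^{-k}$. The variable $L:=Z_\infty(1)$ has a continuous distribution with mean~0 and
variance~2, and $\E e^{aL}<\infty$ for all $a>-1$.

The lifetimes along an infinite path fill the time axis, so $t\cdot\id=\sum_u\min\{\ell_u,(t-b_u)^+\}F_u$. Hence
\begin{equation}\label{eq:R}
  R_t:=Z_\infty-Z_t=\sum_{u\notin T_t}\bigl(1-\ell_u+(t-b_u)^+\bigr)F_u .
\end{equation}
By lack of memory, given $\cG_t$ the coefficients in \eqref{eq:R} are independent copies of $1-\ell_\emptyset$. The
same holds at the stopping times $\tau_n$. In particular $Z_t=\E[Z_\infty|\cG_t]$. From
$Y_n=Z_{\tau_n}+(\tau_n-H(n))\,\id$ we now get
\begin{equation}\label{eq:transfer}
  Y_\infty=Z_\infty+G_0\,\id,\qquad Y_\infty-Y_n=R_{\tau_n}+G_n\,\id .
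\end{equation}
The difference $Y_\infty-Y_n$ is independent of $\tau_n$, and $P(\tau_n\ge\log n)=1-(1-1/n)^n\ge1/2$. Restricting to
this event gives
\begin{equation}\label{eq:transfermean}
  \E\|Y_\infty-Y_n\|_\alpha^r\ \le\ C\,\E\sup_{s\ge\log n}\|R_s\|_\alpha^r+Cn^{-r/2},\qquad r=1,2 .
\end{equation}

For $0<z\le1/2$ the process $e^{(1-2z)t}\sum_{w\in\partial T_t}z^{|w|}$ is a martingale with mean~1, because each term
of the sum is multiplied by $2z$ at rate~1. We mainly need
\[
  W_t:=e^{t/2}D_t\ \text{ with }\ D_t:=\sum_{w\in\partial T_t}4^{-|w|}\le1,\qquad
  U_t:=e^{\kappa t}\sum_{w\in\partial T_t}(c/2)^{|w|}.
\]
The equation for $c$ says that $c/2=e^{-\kappa/c}$. Therefore
\begin{equation}\label{eq:h}
  e^{\kappa(t-h_t/c)}\le U_t\le\sup_sU_s<\infty\quad\text{a.s.}
\end{equation}

Finally, $V(u):=\kappa\,(|u|/c-b_u)$ defines a binary, non-lattice branching random walk with
\[
  \E\sum_{|u|=1}e^{-V(u)}=1,\qquad \E\sum_{|u|=1}V(u)e^{-V(u)}=0,\qquad
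  \E\sum_{|u|=1}e^{-aV(u)}<\infty\ \text{ for }a<1/\kappa .
\]
These properties imply the hypotheses of the following three known results. Let $u_k$ be the leftmost node of depth $k$
at which $V$ is minimal. For nondecreasing $g:[0,\infty)\to(0,\infty)$ put
\[
  J(g):=\int_1^\infty\frac{dt}{t\,g(t)} .
\]
\begin{itemize}
\item[(A)] $V(u_k)/k\to0$ a.s.\ \citep{Big}, and $V(u_k)-\frac32\log k$ converges in distribution \citep{Aid}.
\item[(B)] For each $a>1$ there is a $C$ such that
  $P\bigl(k^{3a/2}\sum_{|u|=k}e^{-aV(u)}\ge e^{ax}\bigr)\le C(1+x)e^{-x}$ for all $k>1$ and $x\ge1$
  \citep[Proposition~2.1]{Mad}.
\item[(C)] If $g\uparrow\infty$ and $J(g)=\infty$, then a.s.\ $e^{-V(u_k)}>g(k)/\sqrt k$ for infinitely many $k$
  \citep[Theorem~1.1]{Hu}.
\end{itemize}
They will not be needed before Section~\ref{sec:extr}.

\section{Variance bounds}\label{sec:var}

H\"older norms can be read off from dyadic increments. For continuous $f$ let $f[u]$ be the increment of $f$ over $I_u$,
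let $\Pi_kf$ be the linear interpolation of $f$ at the multiples of $2^{-k}$, and put
$|f|_{\alpha,k}:=\sup_{|u|\ge k}2^{\alpha|u|}|f[u]|$. Apart from its endpoints, every interval is a disjoint union of
intervals $I_u$, at most two of each length. For $0<\alpha<1$ this gives the first of the familiar inequalities
\begin{equation}\label{eq:dyadic}
  \|f\|_\alpha\le C\,|f|_{\alpha,0},\qquad \|f-\Pi_kf\|_\alpha\le C\,|f|_{\alpha,k},
\end{equation}
and the second follows from $|f-\Pi_kf|_{\alpha,0}\le2|f|_{\alpha,k}$.

Let $s_t(u)^2$ be the conditional variance of $R_t[u]$ given $\cG_t$. By \eqref{eq:R},
\begin{equation}\label{eq:s}
  s_t(u)^2=\begin{cases}2\cdot4^{-|u|}D^u_{t-b_u}, &\text{if }b_u\le t,\\
     (j+2)\,4^{-|u|}, &\text{if }u\ge w\in\partial T_t\text{ and }|u|=|w|+j.\end{cases}
\end{equation}
The moment form of Bernstein's inequality for weighted sums of centred exponential variables, followed by Doob's
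inequality, gives
\begin{equation}\label{eq:bern}
  \E\Bigl[\sup_{s\ge t}|R_s[u]|^r\,\Big|\,\cG_t\Bigr]^{1/r}\le C\bigl(\sqrt r\,s_t(u)+r\,a_t(u)\bigr),\qquad r\ge2 .
\end{equation}
Here $C$ is an absolute constant and
\begin{equation}\label{eq:a}
  a_t(u):=\max_{v\notin T_t}F_v[u]\ \le\ \min\bigl\{s_t(u),\,2^{-|u|},\,2^{-h_t}\bigr\}.
\end{equation}

We repeatedly use the following form of the Borel--Cantelli lemma. If $\chi_j\ge0$, if $(t_j)$ increases, and if
$\sum_j\E[\chi_j|\cG_{t_j}]<\infty$ a.s., then $\sum_j\chi_j<\infty$ a.s. The $\chi_j$ need not be adapted: multiply
$\chi_j$ by the indicator that the $j$th partial sum of the conditional means is at most a given constant, and take
expectations.

Three lemmas are needed to control all the variances \eqref{eq:s} simultaneously.

\begin{lemma}\label{lem:W}
The variable $\zeta:=\sup_tW_t^{7/5}$ is integrable, and $W_\infty:=\lim_tW_t>0$ a.s.
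\end{lemma}

\begin{proof}
Let $q=7/5$. The martingale $W$ has finite variation, and the insertion of $w$ at time $t$ causes a jump
$-\frac12e^{t/2}4^{-|w|}$. The Burkholder--Davis--Gundy inequality and $q/2\le1$ give
\[
  \E\sup_t|W_t-1|^q\le C\,\E\sum_t|W_t-W_{t-}|^q\le C\int_0^\infty e^{(q/2+2\cdot4^{-q}-1)t}\,dt .
\]
The function $q\mapsto q/2+2\cdot4^{-q}-1$ is strictly convex and vanishes at $1$ and $3/2$, so the integral is finite.
Hence $\E W_\infty=1$. Splitting at the root shows that $P(W_\infty=0)$ equals its own square, so it is~0.
\end{proof}

From now on let
\[
  \beta:=11/10,\qquad \psi_u:=e^{-\beta V(u)}\zeta^u .
\]
Note that $2\beta\kappa=1.378\ldots<7/5$. The bound on $U_t$ in the next lemma is a continuous-time version of one half
of Theorem~1.2 in \citet{Hu}. What we add is a bound for sums over the whole tree.

\begin{lemma}\label{lem:psi}
\emph{(a)} $P\bigl(\sum_u\psi_u>y^\beta\bigr)\le C/y$ for all $y\ge1$.

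\smallskip\noindent
\emph{(b)} If $J(g)<\infty$ then, with probability~1,
\[
  U_t=O\bigl(g(t)/\sqrt t\,\bigr)\qquad\text{and}\qquad
  \sum_{u\in\bV}\psi_u\Bigl(\frac{\sqrt{1+b_u}}{g(b_u)}\Bigr)^{\beta}<\infty .
\]
\end{lemma}

\begin{proof}
Let $\Xi_t:=\sum_{u:\,b_u>t}\psi_u$. We first show that for all $t\ge0$ and $y>0$,
\begin{equation}\label{eq:weak}
  P\Bigl(\sup_{s\ge t}U_s>y\,\Big|\,\cG_t\Bigr)+\E\bigl[\min\{1,y^{-\beta}\Xi_t\}\,\big|\,\cG_t\bigr]\le C\,U_t/y .
\end{equation}
We may assume $U_t<y$. Let $S:=\inf\{s\ge t:\,U_s\ge y\}$, so that $P(S<\infty|\cG_t)\le U_t/y$. All jumps of $U$ are
negative, hence $U\le y$ on $[t,S]$. Put
\[
  \Phi_s:=e^{\beta\kappa s}\sum_{w\in\partial T_s}(c/2)^{\beta|w|}\le U_s^\beta,\qquad
  d:=\beta\kappa+2(c/2)^\beta-1 .
\]
As a function of $\beta$ the number $d$ is strictly convex, and it vanishes together with its derivative at $\beta=1$.
Thus $d>0$. Since $e^{-ds}\Phi_s$ is a martingale, so is $\Phi_s-d\int_0^s\Phi_r\,dr$. Optional stopping gives, for
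$t'>t$,
\[
  d\;\E\Bigl[\int_t^{S\wedge t'}\Phi_s\,ds\,\Big|\,\cG_t\Bigr]\le\E[\Phi_{S\wedge t'}|\cG_t]
  \le y^{\beta-1}\,\E[U_{S\wedge t'}|\cG_t]=y^{\beta-1}U_t .
\]
At time $s$ each $w\in\partial T_s$ gives birth at rate~1 to two nodes $u$, and for these
$e^{-\beta V(u)}=e^{\beta\kappa s}(c/2)^{\beta(|w|+1)}$. As $\zeta^u$ is independent of $\cG_{b_u}$,
\[
  \E\Bigl[\sum_{u:\,t<b_u\le S}\psi_u\,\Big|\,\cG_t\Bigr]
  =2(c/2)^\beta\,\E\zeta\;\E\Bigl[\int_t^S\Phi_s\,ds\,\Big|\,\cG_t\Bigr]\le Cy^{\beta-1}U_t .
\]
On $\{S=\infty\}$ the sum on the left is $\Xi_t$, which proves \eqref{eq:weak}. Part~(a) follows on taking $t=0$,
because $\sum_u\psi_u=\zeta+\Xi_0$.

For (b) let $N_s(x)$ be the depth of the node $w\in\partial T_s$ with $x\in I_w$. For fixed $x$ this is a Poisson
process of rate~1, and $U_t=\int_0^1e^{\kappa t}c^{N_t(x)}dx$. The integrand is the likelihood ratio that changes the
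rate to $c$. By \eqref{eq:h}, on $\{\sup_sU_s\le A\}$ we have $N_s(x)-cs\ge-(c/\kappa)\log A$ for all $s$. A centred
random walk with positive and finite variance stays above a fixed level for $k$ steps with probability $O(k^{-1/2})$
\citep{Koz}. Hence, for every $A\ge1$,
\[
  \E\bigl[U_t;\ \sup_sU_s\le A\bigr]=O(t^{-1/2}).
\]
Put $y_m:=2^{-m/2}g(2^m)$. The assumption $J(g)<\infty$ means that $\sum_m1/g(2^m)<\infty$, so
$\sum_mU_{2^m}/y_m<\infty$ a.s. By \eqref{eq:weak} and the Borel--Cantelli lemma, almost surely
$\sup_{s\ge2^m}U_s\le y_m$ for all large $m$, and $\sum_my_m^{-\beta}\Xi_{2^m}<\infty$. Both assertions follow, since
$\sqrt{1+s}/g(s)\le\sqrt3/y_m$ for $2^m\le s\le2^{m+1}$ and only finitely many nodes are born by time~1.
\end{proof}

For $\alpha_*\le\alpha<1$ we put
\[
  p:=\beta/\rho\ \ge\ 4\beta\kappa>2,\qquad \sigma_t(u):=e^{\gamma t}\,2^{\alpha|u|}\,s_t(u).
\]

\begin{lemma}\label{lem:main}
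\emph{(a)} Let $\alpha_*\le\alpha<1$. There is an $\eta\in[0,\kappa/20]$, positive if $\alpha>\alpha_*$, such that
\[
  e^{\gamma pt}\,\E\Bigl[\sup_{s\ge t}\|R_s\|_\alpha^p\,\Big|\,\cG_t\Bigr]\le C\,\Psi_t,\qquad\text{where }\
  \Psi_t:=\sum_{u:\,b_u\le t}e^{-\eta(t-b_u)}\psi_u .
\]
\emph{(b)} If $\alpha=\alpha_*$, then $\varepsilon_k:=\bigl(\sum_{|u|\ge k}\sup_t\sigma_t(u)^p\bigr)^{1/p}$ is finite
and tends to $0$ as $k\to\infty$, with probability~1.
\end{lemma}

\begin{proof}
Let $q:=\min\{p/2,7/5\}$ and $\eta:=q/2-\beta\kappa$. As $p/2\ge2\beta\kappa$, with equality only for
$\alpha=\alpha_*$, this $\eta$ has the stated properties. Note that $\gamma p=\beta\kappa$ and
\begin{equation}\label{eq:scale}
  2^{-(1-\alpha)|u|}=e^{-\gamma|u|/c}=e^{-\gamma b_u}e^{-\rho V(u)} .
\end{equation}
If $u$ has age $a=t-b_u\ge0$, then \eqref{eq:s}, $D^u_a\le1$ and $\zeta^u\ge1$ give
\[
  2^{-p/2}\sigma_t(u)^p=e^{-\beta V(u)}e^{\beta\kappa a}(D^u_a)^{p/2}
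  \le e^{-\beta V(u)}e^{-\eta a}(W^u_a)^q\le e^{-\eta a}\psi_u .
\]
If $u$ lies $j$ levels below $w\in\partial T_t$, then \eqref{eq:s} and $2^{-(1-\alpha)p}=(c/2)^\beta<1/4$ give
\[
  \sigma_t(u)^p\le(j+2)^{p/2}\,4^{-j}\,\sigma_t(w)^p .
\]
There are $2^j$ such nodes for each $w$. Thus $\sum_u\sigma_t(u)^p\le C\Psi_t$, and (a) follows from \eqref{eq:dyadic},
\eqref{eq:bern} and \eqref{eq:a}. The same two bounds show that
\[
  \sup_t\sigma_t(u)^p\le C\sum_{w\le u}(|u|-|w|+2)^{p/2}\,4^{-(|u|-|w|)}\psi_w .
\]
Hence $\varepsilon_0^p\le C\sum_w\psi_w$, which is finite by Lemma~\ref{lem:psi}(a).
\end{proof}

\section{Gaussian fluctuations}\label{sec:gauss}

In the proofs of this section $\alpha=\alpha_*$, so that $\gamma=1/4$. The results carry over to the weaker norms
$\|\cdot\|_\alpha$, $\alpha<\alpha_*$, and $\|\cdot\|_\infty$. Let $\cH$ be the separable Banach space obtained by
closing, under $\|\cdot\|_{\alpha_*}$, the piecewise linear functions with dyadic breakpoints and $f(0)=0$.

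By \eqref{eq:s} and Lemma~\ref{lem:W} the limits
\begin{equation}\label{eq:mutilde}
  \tilde\mu(I_u):=\lim_{t\to\infty}\tfrac12e^{t/2}s_t(u)^2=4^{-|u|}e^{b_u/2}W^u_\infty
\end{equation}
exist and are positive. They are additive, and $\max_{|u|=k}\tilde\mu(I_u)\to0$ by Lemma~\ref{lem:main}(b). So they
define a finite measure $\tilde\mu$ on $[0,1]$ with full support and no atoms. We put $\mu:=\sqrt\Gamma\,\tilde\mu$. In
terms of the BST chain,
\begin{equation}\label{eq:mu}
  \mu(I_u)=\lim_{n\to\infty}\sqrt n\int_{I_u}2^{-B_n(x)}\,dx ,
\end{equation}
and the total mass of $\mu$ is the variable $M$ in \eqref{eq:suplil}. We also note that, by \eqref{eq:h} and
$c\log2=0.258\ldots>1/4$,
\begin{equation}\label{eq:small}
  e^{t/4}\,2^{-h_t}\to0\quad\text{exponentially fast, a.s.}
\end{equation}

\begin{theorem}\label{thm:clt}
With probability~1, the conditional distribution of $n^{1/4}(Y_\infty-Y_n)$ given $X_1,\dots,X_n$ converges weakly on
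$\cH$ to the distribution of
\[
  x\mapsto\sqrt2\;\mathsf B\bigl(\mu[0,x]\bigr),
\]
where $\mathsf B$ is a standard Brownian motion and $\mu$ is held fixed. Moreover, for $0\le\alpha\le\alpha_*$ the
sequence $n^{1/4}\,\E\|Y_n-Y_\infty\|_\alpha$ has a positive and finite limit.
\end{theorem}

\begin{proof}
As the jump times are independent of the chain, we may condition on $\cG_{\tau_n}$. By \eqref{eq:clock} and
\eqref{eq:transfer} it is enough to prove the convergence for $e^{t/4}R_t$ along $t=\tau_n$, with $\tilde\mu$ in place
of $\mu$.

Fix $k$. Once $h_t\ge k$, the increments $e^{t/4}R_t[u]$, $|u|=k$, are conditionally independent. Each is a weighted
sum of independent copies of $1-\ell_\emptyset$. Its variance tends to $2\tilde\mu(I_u)$, and its largest weight tends
to~0 by \eqref{eq:a} and \eqref{eq:small}. Lindeberg's theorem gives the required convergence for $\Pi_k(e^{t/4}R_t)$.
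Next, by \eqref{eq:dyadic} and \eqref{eq:bern},
\[
  \E\bigl[\,\|e^{t/4}(R_t-\Pi_kR_t)\|_\alpha^p\,\big|\,\cG_t\bigr]\le C\sum_{|u|\ge k}\sigma_t(u)^p\le C\varepsilon_k^p .
\]
By \eqref{eq:mutilde} the bound $C\varepsilon_k^p$ also holds for the proposed limit process. So all these processes
take their values in $\cH$, and the first assertion follows from $\varepsilon_k\to0$ by the usual approximation argument
\citep[Theorem~3.2]{Bil}.

Lemma~\ref{lem:main}(a) gives $e^{t/2}\,\E\sup_{s\ge t}\|R_s\|_\alpha^2\le C\,\E(\sum_u\psi_u)^{2/p}$. This is finite by
Lemma~\ref{lem:psi}(a), because $2\beta/p=1/(2\kappa)<1$. By \eqref{eq:transfermean} the variables
$n^{1/4}\|Y_n-Y_\infty\|_{\alpha_*}$ are bounded in $L^2$. The means therefore converge to those of the limit.
\end{proof}

We turn to the almost sure rate, which has the form introduced by \citet{Str}. Let
\[
  K(\mu):=\Bigl\{x\mapsto\int_{[0,x]}\phi\,d\mu:\ \int\phi^2\,d\mu\le1\Bigr\}.
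\]

\begin{theorem}\label{thm:lil}
With probability~1, the sequence
\[
  \frac{n^{1/4}\,(Y_\infty-Y_n)}{2\sqrt{\log\log n}},\qquad n\ge3,
\]
is relatively compact in $\cH$, and its set of limit points is $K(\mu)$. In particular \eqref{eq:suplil} holds and, for
$0\le\alpha\le\alpha_*$,
\[
  \limsup_{n\to\infty}\frac{n^{1/4}\,\|Y_n-Y_\infty\|_\alpha}{\sqrt{\log\log n}}
  =2\sup_{x<y}\frac{\sqrt{\mu[x,y]}}{(y-x)^\alpha}\in(0,\infty).
\]
\end{theorem}

\begin{proof}
Let $f_t:=e^{t/4}R_t/(2\sqrt{\log t})$. For $\tau_n\le t<\tau_{n+1}$ we have
$\|R_t-R_{\tau_n}\|_\alpha=t-\tau_n=O(n^{-1}\log n)$ a.s. In view of \eqref{eq:clock}, \eqref{eq:transfer} and
$K(\mu)=\Gamma^{1/4}K(\tilde\mu)$, it is enough to show that $f_t$ is relatively compact as $t\to\infty$, with limit set
$K(\tilde\mu)$. The formulas for the norms then follow from the Cauchy--Schwarz inequality.

\smallskip\noindent
\emph{Step 1: linear functionals.} Let $\phi\ne0$ be constant on the intervals of some depth $k$, and write $\|\phi\|$
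for its norm in $L^2(\tilde\mu)$. We claim that
\begin{equation}\label{eq:onedim}
  \limsup_{t\to\infty}\int\phi\,df_t=\|\phi\|\quad\text{a.s.}
\end{equation}
The lower bound follows the pattern in \citet{AH} and \citet{IK}.

Let $\Lambda_t:=\int\phi\,dZ_t$ and let $v_t$ be the conditional variance of $\Lambda_\infty-\Lambda_t$ given $\cG_t$.
Then $v_t\sim2e^{-t/2}\|\phi\|^2$ by \eqref{eq:mutilde}. Fix $\delta\in(0,\infty]$. Since
$\E R_\delta(1)^2=2\,\E D_\delta=2e^{-\delta/2}$, the variance of $Z_\delta(1)$ is $2\vartheta$, where
$\vartheta:=1-e^{-\delta/2}$. Given $\cG_t$, and once $h_t\ge k$, the increment $\Lambda_{t+\delta}-\Lambda_t$ is a
weighted sum of independent copies of $Z_\delta(1)$, one for each external node. Its variance is $\vartheta v_t$. The
weights are at most $\|\phi\|_\infty2^{-h_t}$, which by \eqref{eq:small} is exponentially small compared with
$\sqrt{v_t}$.

For $r>0$ put $x_t:=\sqrt{2r\vartheta v_t\log t}$. Then, almost surely as $t\to\infty$,
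\begin{align}
  P\Bigl(\sup_{t\le s\le t+\delta}|\Lambda_s-\Lambda_t|>x_t\,\Big|\,\cG_t\Bigr)&\le t^{-r+o(1)},\label{eq:up}\\
  P\bigl(\Lambda_{t+\delta}-\Lambda_t>x_t\,\big|\,\cG_t\bigr)&\ge t^{-r+o(1)}.\label{eq:low}
\end{align}
For \eqref{eq:up}, apply Doob's inequality to $\exp\bigl(\pm x_t(\Lambda_s-\Lambda_t)/(\vartheta v_t)\bigr)$ and use
$\log\E e^{aZ_\delta(1)}\sim\vartheta a^2$ as $a\to0$. For \eqref{eq:low}, use the Berry--Esseen inequality, whose error
term is exponentially small in $t$.

Let $\delta<\infty$ and let $t$ run through $\delta\bN$. We use \eqref{eq:up} with $r>1$, both for $\delta$ and for
$\infty$. The Borel--Cantelli lemma and
$|\Lambda_\infty-\Lambda_s|\le|\Lambda_\infty-\Lambda_t|+|\Lambda_s-\Lambda_t|$ give
\[
  \limsup_{s\to\infty}\frac{|\Lambda_\infty-\Lambda_s|}{\sqrt{2v_s\log s}}\le\sqrt r\,(1+\sqrt\vartheta)\,e^{\delta/4}.
\]
Letting $r\downarrow1$ and $\delta\downarrow0$ shows that the left side is at most~1. For $r<1$ the conditional
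probabilities in \eqref{eq:low} have an infinite sum, and the events belong to $\cG_{t+\delta}$. By L\'evy's extension
of the Borel--Cantelli lemma infinitely many of them occur. Applying the upper bound to
$\Lambda_\infty-\Lambda_{t+\delta}$ we obtain
\[
  \limsup_{t\to\infty}\frac{\Lambda_\infty-\Lambda_t}{\sqrt{2v_t\log t}}\ge\sqrt{r\vartheta}-e^{-\delta/4}.
\]
Letting $r\uparrow1$ and $\delta\uparrow\infty$ completes the proof of \eqref{eq:onedim}.

\smallskip\noindent
\emph{Step 2: fine scales.} We claim that for every $k$,
\begin{equation}\label{eq:fine}
  \limsup_{t\to\infty}\|f_t-\Pi_kf_t\|_\alpha\le C\varepsilon_k\quad\text{a.s.}
\end{equation}
Let $j\in\bN$. By \eqref{eq:a} and \eqref{eq:h}, the number $e^{j/4}2^{\alpha|u|}a_j(u)$ is bounded by $\sigma_j(u)$ and
also by $e^{j/4}2^{-(1-\alpha)h_j}\le U_j^\rho$. It is therefore at most $(U_j^\rho\,\sigma_j(u))^{1/2}$. Put
$Q_j:=e^{j/4}\sup_{s\ge j}|R_s|_{\alpha,k}$ and $r:=2\log j$. If $r\ge2p$, then \eqref{eq:bern} gives
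\[
  \E[Q_j^r|\cG_j]^{1/r}
  \le C\Bigl(\sum_{|u|\ge k}\bigl(\sqrt r\,\sigma_j(u)+r\,U_j^{\rho/2}\sigma_j(u)^{1/2}\bigr)^r\Bigr)^{1/r}
  \le C\bigl(\sqrt r\,\varepsilon_k+r\,U_j^{\rho/2}\varepsilon_k^{1/2}\bigr).
\]
By Markov's inequality, $Q_j$ exceeds $e$ times the left side with probability at most $e^{-r}=j^{-2}$, hence only
finitely often. Lemma~\ref{lem:psi}(b) with $g(t)=(1+t)^{1/4}$ shows that $U_j=O(j^{-1/4})$, so $rU_j^{\rho/2}\to0$.
Together with \eqref{eq:dyadic} this proves \eqref{eq:fine}.

\smallskip\noindent
\emph{Step 3: the limit set.} This argument goes back to \citet{Fin}. Almost surely \eqref{eq:onedim} holds for all
dyadic step functions $\phi$ with rational values. Then $\Pi_kf_t$ stays bounded for each $k$, and relative compactness
follows from \eqref{eq:fine}. Let $K'$ be the set of limit points, which is compact. Each $f\in K'$ satisfies
$\int\phi\,df\le\|\phi\|$ for all these $\phi$, so $K'\subset K(\tilde\mu)$ by the Riesz representation theorem.

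Conversely, for each such $\phi$ some $f\in K'$ attains equality. By the equality case of the Cauchy--Schwarz
inequality, this $f$ has density $\phi/\|\phi\|$ with respect to $\tilde\mu$. As $L^2(\tilde\mu)$ has infinite
dimension, these unit vectors are weakly dense in its unit ball. Thus every element of $K(\tilde\mu)$ is a pointwise
limit of elements of $K'$, and it belongs to $K'$ by compactness.
\end{proof}

\section{Extremal fluctuations}\label{sec:extr}

A single external node $w$ contributes about $2^{-(1-\alpha)|w|}$ to $\|Y_n-Y_\infty\|_\alpha$. The least depth of an
external node is asymptotic to $c\log n$, and its fluctuations on the scale $\log\log n$ were described by \citet{Rob}.
For $\alpha>\alpha_*$ this contribution exceeds $n^{-1/4}$. The next two theorems show that it then gives the exact
order. In particular, Theorems~\ref{thm:clt} and~\ref{thm:lil} do not extend to any $\alpha>\alpha_*$.

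\begin{theorem}\label{thm:order}
Let $\alpha_*<\alpha<1$ and $r_n:=n^{-\gamma}(\log n)^{-3\rho/2}$, with $\gamma$ and $\rho$ as in \eqref{eq:const}. Then
$\E\|Y_n-Y_\infty\|_\alpha\asymp r_n$, and the variables $\log\bigl(\|Y_n-Y_\infty\|_\alpha/r_n\bigr)$, $n\ge2$, are
tight.
\end{theorem}

\begin{proof}
It is enough to prove the upper bound in mean and the lower bound in probability. For $|u|=k$ put
\[
  t_k:=\frac kc-\frac3{2\kappa}\log(k+1),\qquad \bar V(u):=V(u)-\tfrac32\log(k+1)=\kappa\,(t_k-b_u).
\]
If $b_u\le t$, then $t-b_u\ge|t-t_k|-|\bar V(u)|/\kappa$. With $\beta_\pm:=\beta\pm\eta/\kappa\in[1.05,1.15]$ it follows
that
\[
  \Psi_t\le\sum_{k\ge0}(k+1)^{-3\beta/2}e^{-\eta|t-t_k|}\,\Theta_k,\qquad
  \Theta_k:=\sum_{|u|=k}\bigl(e^{-\beta_+\bar V(u)}+e^{-\beta_-\bar V(u)}\bigr)\zeta^u .
\]
Conditioning on $(\ell_v)_{|v|<k}$ and using Jensen's inequality, we may replace each $\zeta^u$ by $\E\zeta$ when
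bounding $\E\Theta_k^{1/p}$. As $1<\beta_\pm<p$, (B) now shows that $\sup_k\E\Theta_k^{1/p}<\infty$. By
Lemma~\ref{lem:main}(a) and the subadditivity of $x\mapsto x^{1/p}$,
\[
  e^{\gamma t}\,\E\sup_{s\ge t}\|R_s\|_\alpha\le C\,\E\Psi_t^{1/p}
  \le C\sum_{k\ge0}(k+1)^{-3\rho/2}e^{-\eta|t-t_k|/p}\le C\,t^{-3\rho/2}.
\]
The last step uses $\eta>0$ and $t_{k+1}-t_k\to1/c$. Now \eqref{eq:transfermean} gives the upper bound.

For the lower bound fix $\epsilon>0$. Given $A>0$, let $k$ be the least integer with $t_{k+1}\ge\log n+A$. Both
$b_{u_{k+1}}-t_{k+1}$ and $\tau_n-\log n$ are tight, by (A) and \eqref{eq:clock}. So $A$ can be chosen such that, for
all $n$, we have $b_{u_{k+1}}>\tau_n$ with probability at least $1-\epsilon$. On this event $h_{\tau_n}\le k$. Let $w$
be the leftmost external node of $X_n$ of least depth. By \eqref{eq:R}, $L':=2^{|w|}R_{\tau_n}[w]$ has the distribution
of $L$, and on the same event
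\[
  \|R_{\tau_n}\|_\alpha\ge2^{-(1-\alpha)|w|}\,|L'|\ge e^{-\gamma k/c}\,|L'| .
\]
Since $k/c=\log n+\frac3{2\kappa}\log\log n+O(1)$, we have $e^{-\gamma k/c}\asymp r_n$. As $P(L=0)=0$, and as $G_n$ is
negligible in \eqref{eq:transfer}, the lower bound follows.
\end{proof}

The almost sure rate differs from $r_n$ by a power of $\log n$, because at rare times an external node survives
unusually close to the root.

\begin{theorem}\label{thm:test}
Let $\alpha_*<\alpha<1$ and let $g:[0,\infty)\to(0,\infty)$ be nondecreasing. With probability~1,
\[
  \limsup_{n\to\infty}\ n^{\gamma}\Bigl(\frac{\sqrt{\log n}}{g(\log n)}\Bigr)^{\rho}\,\|Y_n-Y_\infty\|_\alpha
  =\begin{cases}0,&\text{if }\int_1^\infty\frac{dt}{t\,g(t)}<\infty,\\[4pt]
                \infty,&\text{if }\int_1^\infty\frac{dt}{t\,g(t)}=\infty.\end{cases}
\]
\end{theorem}

\begin{proof}
By \eqref{eq:clock} and \eqref{eq:transfer} we may replace $Y_n-Y_\infty$ by $R_{\tau_n}$ and $n^\gamma$ by
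$e^{\gamma\tau_n}$.

Suppose that $J(g)<\infty$. Then $g_1(t):=g(t/2)$ also has $J(g_1)<\infty$. As $\eta>0$, Lemma~\ref{lem:psi}(b) gives
\[
  \sum_{j\in\bN}\Bigl(\frac{\sqrt j}{g_1(j)}\Bigr)^\beta\Psi_j
  \le\sum_u\frac{\psi_u}{g_1(b_u)^\beta}\sum_{j\ge b_u}j^{\beta/2}e^{-\eta(j-b_u)}
  \le C\sum_u\psi_u\Bigl(\frac{\sqrt{1+b_u}}{g_1(b_u)}\Bigr)^\beta<\infty .
\]
Recall that $\rho p=\beta$. By Lemma~\ref{lem:main}(a) and the Borel--Cantelli lemma, the $p$th powers of
\[
  e^{\gamma j}\bigl(\sqrt j/g_1(j)\bigr)^\rho\sup_{s\ge j}\|R_s\|_\alpha
\]
have a finite sum, so these variables tend to~0. Take $j=\lfloor\tau_n\rfloor=\log n+O(1)$ and note that
$g_1(j)\le g(\log n)$ for large $n$. This proves the first case.

Suppose that $J(g)=\infty$, and let
\[
  g_2(t):=g(3t)\Bigl(1+\int_1^{\max\{t,1\}}\frac{ds}{s\,g(3s)}\Bigr).
\]
Then $g_2(t)/g(3t)\to\infty$. Also $J(g_2)=\infty$, since $1/(tg_2(t))$ is the logarithmic derivative of the bracket.
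By~(C), infinitely many of the events $A_k:=\{e^{-V(u_k)}>g_2(k)/\sqrt k\}$ occur. The node $u_k$ and the events
$A_1,\dots,A_k$ are determined by $(\ell_v)_{|v|<k}$. Hence, if $k$ is the first index beyond a given $k_0$ at which
$A_k$ occurs, then $L^{u_k}$ has the distribution of $L$. It follows that for every $\epsilon>0$,
\begin{equation}\label{eq:io}
  P\bigl(A_k\cap\{|L^{u_k}|>\epsilon\}\text{ occurs for infinitely many }k\bigr)\ge P(|L|>\epsilon).
\end{equation}
The time $b_{u_k}$ equals $\tau_n$ for some $n=n(k)$, and $R_{\tau_n}[u_k]=2^{-k}L^{u_k}$. By (A), $\log n\sim k/c$, so
$k\le\log n\le3k$ for large $k$. For the large indices $k$ counted in \eqref{eq:io}, \eqref{eq:scale} gives
\[
  e^{\gamma\tau_n}\Bigl(\frac{\sqrt{\log n}}{g(\log n)}\Bigr)^\rho\|R_{\tau_n}\|_\alpha
  \ge\Bigl(\frac{\sqrt k\,e^{-V(u_k)}}{g(3k)}\Bigr)^\rho|L^{u_k}|
  \ge\epsilon\Bigl(\frac{g_2(k)}{g(3k)}\Bigr)^\rho\to\infty .
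\]
As $\epsilon\downarrow0$ the right side of \eqref{eq:io} tends to~1.
\end{proof}

For example, $\|Y_n-Y_\infty\|_\alpha=O\bigl(n^{-\gamma}(\log n)^{-\rho/2}(\log\log n)^a\bigr)$ holds almost surely if
and only if $a>\rho$.

\section{Moduli of continuity and smoothing measures}\label{sec:smooth}

The exponent $\gamma$ vanishes as $\alpha\uparrow1$. We now locate the exact point at which convergence itself is lost.
Let $\osc(f,h):=\sup_{|x-y|\le h}|f(x)-f(y)|$, and for nondecreasing $\omega:(0,1]\to(0,\infty)$ let
$\|f\|_\omega:=\sup_h\osc(f,h)/\omega(h)$.

\begin{theorem}\label{thm:mod}
\emph{(a)} With probability~1,
\[
  \lim_{h\downarrow0}\frac{\osc(Y_\infty,h)}{h\log_2(1/h)}=\theta:=\frac1c-1=1.678\ldots
\]
\emph{(b)} $\|Y_n-Y_\infty\|_\omega\to0$ a.s.\ if and only if $h\log(1/h)=o(\omega(h))$ as $h\downarrow0$.
\end{theorem}

\begin{proof}
(a) By \eqref{eq:transfer} we may consider $Z_\infty$ instead. For $|u|=k$,
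\[
  \Delta_u:=2^kZ_\infty[u]=k-b_u+L^u=-\theta k+V(u)/\kappa+L^u .
\]
Using $\Delta_u\le k+L^u$ for the second relation, we get
\[
  \E\sum_{|u|=k}e^{\kappa(-\Delta_u-\theta k)}=\E e^{-\kappa L},\qquad
  \E\sum_{|u|=k}e^{2(\Delta_u-\theta k)}\le2^ke^{-2(\theta-1)k}\,\E e^{2L}\le\E e^{2L}.
\]
Therefore
\begin{equation}\label{eq:Delta}
  P\Bigl(\max_{|u|=k}|\Delta_u|>\theta k+x\Bigr)\le Ce^{-\kappa x},\qquad x\ge0,
\end{equation}
and so $\max_{|u|=k}|\Delta_u|\le(\theta+o(1))k$ a.s. If an interval of length at most $h$ is decomposed into intervals
$I_u$, at most two of each length, then $\sum|u|2^{-|u|}\le h\log_2(1/h)+Ch$. This proves the upper bound.

For the lower bound, note that $|\Delta_{u_k}|\sim\theta k$ a.s., by (A) and because each $L^{u_k}$ is distributed
as~$L$. Fix $m\in\bN$ and, given a small $h$, choose $k$ with $m\le2^{-k}/h<2m$. The interval $I_{u_k}$ can be cut into
at most $(1+1/m)2^{-k}/h$ pieces of length at most $h$. On one of them the increment of $Z_\infty$ has modulus at least
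$h|\Delta_{u_k}|/(1+1/m)$. Now let $h\downarrow0$, and then $m\to\infty$.

(b) Each $Y_n$ is Lipschitz, so (a) shows that the condition is necessary. Let $\omega_0(h):=h\log(e/h)$. By
\eqref{eq:Delta} the variable $\sup_u|\Delta_u|/(1+|u|)$ is integrable, and the same decomposition of intervals gives
$\E\|Y_\infty\|_{\omega_0}<\infty$. As $Y_n=\E[Y_\infty|\cG_{\tau_n}]$, it follows that
$\sup_n\|Y_n-Y_\infty\|_{\omega_0}<\infty$ a.s. If $\omega_0=o(\omega)$, this makes $\osc(Y_n-Y_\infty,h)/\omega(h)$
small for small $h$, uniformly in $n$. The remaining $h$ are covered by \eqref{eq:Gr}.
\end{proof}

A point mass in place of Lebesgue measure destroys \eqref{eq:Gr}; see \citet[Theorem~4]{Gr15}. Our last result draws
the line between the two cases. For a probability measure $\nu$ on $[0,1)$ let
\[
  Y_n^\nu(x):=\int_{[0,x]}\bigl(B_n-H(n)\bigr)\,d\nu,\qquad
  \mathcal E(\nu):=\iint\log\frac1{|x-y|}\;\nu(dx)\,\nu(dy).
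\]

\begin{theorem}\label{thm:energy}
If $\mathcal E(\nu)<\infty$, then with probability~1 the functions $Y_n^\nu$ converge uniformly to a continuous limit.
If $\mathcal E(\nu)=\infty$, then with probability~1 we have $\limsup_nY_n^\nu(1)=\infty$ and
$\liminf_nY_n^\nu(1)=-\infty$.
\end{theorem}

\begin{proof}
The $\nu\otimes\nu$-measure of $\{|x-y|<2^{-k}\}$ lies between $\sum_{|u|=k}\nu(I_u)^2$ and three times this sum. So
$\mathcal E(\nu)<\infty$ if and only if $\sum_u\nu(I_u)^2<\infty$.

Suppose that the sum is finite. Then $\nu$ has no atoms, and the functions $F_u^\nu(x):=\nu(I_u\cap[0,x])$ are
continuous. Write $F_u^\nu(x)=\nu(I_u)P(\xi_u\le x)$ with auxiliary variables $\xi_u$ independent of $(\ell_v)$. For
finite $A\subset\bV$, Jensen's inequality and then Doob's inequality, conditionally on $(\xi_u)$, give
\[
  \E\Bigl\|\sum_{u\in A}(1-\ell_u)F_u^\nu\Bigr\|_\infty^2
  \le\E\sup_x\Bigl|\sum_{u\in A,\ \xi_u\le x}(1-\ell_u)\nu(I_u)\Bigr|^2\le4\sum_{u\in A}\nu(I_u)^2 .
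\]
Hence $Z^\nu:=\sum_u(1-\ell_u)F_u^\nu$ exists as a square integrable random element of $C[0,1]$. As in \eqref{eq:R},
\[
  Y_n^\nu=\E[Z^\nu|\cG_{\tau_n}]+\bigl(\tau_n-H(n)\bigr)F^\nu_\emptyset .
\]
Conditional expectations of an integrable variable with values in a separable Banach space converge almost surely in
norm along a filtration \citep[Proposition~V.2.6]{Nev}. This last step is the one used by \citet{Gr15}, and it proves
the first assertion.

Suppose that the sum is infinite. If $w_n$ is the $n$th node inserted, then $Y_n^\nu(1)$ is a martingale with the
bounded increments $\nu(I_{w_n})-1/n$. Every node is inserted eventually, so the squared increments have an infinite
sum. Stopping at the exit from a bounded interval produces an $L^2$-bounded martingale, whose squared increments have a
finite sum. So $Y_n^\nu(1)$ leaves every bounded interval almost surely. A martingale with bounded increments almost
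surely either converges or is unbounded in both directions, and the second assertion follows.
\end{proof}

\section{Comments and complements}\label{sec:compl}

\noindent\textbf{(a)} The early input affects the size of the error as well as the limit. By \eqref{eq:mu}, $\mu$ is
measurable with respect to the tail $\sigma$-field of the chain. Splitting at the root gives
\[
  M=\frac{M'}{4\sqrt\xi}+\frac{M''}{4\sqrt{1-\xi}},
\]
where $\xi$ is the limiting proportion of nodes in the left subtree, which is uniformly distributed, and $M',M''$ are
copies of $M$, all three independent. So the right side of \eqref{eq:suplil} is not constant, and it is large when the
first key is extreme. For the path length the corresponding constant is deterministic \citep{Sul}.

\smallbreak\noindent\textbf{(b)} The series $Z_\infty$ replaces the representation of $Y_\infty$ through the
Doob--Martin limit in \citet{Gr15}. It involves the additional randomness of the clock, but in exchange the remainder
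\eqref{eq:R} has conditionally independent coefficients. As a check, $L=Y_\infty(1)-G_0$ with independent terms, so
$Y_\infty(1)$ has variance $2-\pi^2/6$, in agreement with the series for this variable in \citet{Gr09}.

\smallbreak\noindent\textbf{(c)} For $\alpha>\alpha_*$, Theorem~\ref{thm:order} gives tightness but does not identify a
limit distribution. Since depths are integers, we expect periodic oscillations in
$c\log n+\frac{3c}{2\kappa}\log\log n$; we have not proved this. Nor have we determined rates for general $\nu$ in
Theorem~\ref{thm:energy}.

\end{document}
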